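\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cxe}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On Total Positivity, Quantum Side Information, and the Data
Processing Inequality of Anantharam, Gohari, Kamath and Nair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anantharam, Gohari, Kamath and Nair proved that the best constant in
$I(U;Y)\le \lambda I(U;X)$, over Markov chains $U-X-Y$, is the
Ahlswede--G\'acs constant $s^*(X;Y)$. We extend their theorem to the case
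where $U$ is a quantum system of any dimension. If the channel from $X$ to
$Y$ is totally positive of order three, the constant is unchanged for every
input distribution, and so is the whole optimal tradeoff between the two
informations. This covers all channels with binary input or binary output,
one-parameter exponential families, and birth--death semigroups. For an
arbitrary channel, the constant grows by at most a factor of order $1+\log M$,
where $M$ is the largest value of $p(y|x)/p(y)$.
\end{abstract}

\section{Introduction}
A strong data processing inequality limits the fraction of an observer's
information about $X$ that can concern a noisy version $Y$ of $X$. The exact
fraction is known when the observer has a classical memory. This paper is
about an observer whose memory is quantum.

Throughout, $X$ and $Y$ take values in finite sets $\cX$ and $\cY$, all
marginal probabilities $p(x)$ and $p(y)$ are positive, and logarithms are
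natural.

\begin{definition}
Following \cite{AG}, let
\[
s^*(X;Y):=\sup_{r(x)\ne p(x)}\frac{D(r(y)\|p(y))}{D(r(x)\|p(x))},
\qquad r(y):=\sum_x r(x)p(y|x).
\]
With the channel fixed, view $t_\lambda(X):=H(Y)-\lambda H(X)$ as a function
of the input distribution, and let $\cxe[t_\lambda](X)$ be its lower convex
envelope. \hfill$\Box$
\end{definition}

\begin{theorem}[Anantharam, Gohari, Kamath and Nair \cite{AGKN}]
\label{thm:agkn}
The number $s^*(X;Y)$ is the least $\lambda$ for which
$\cxe[t_\lambda](X)=t_\lambda(X)$ at $p(x)$. It is also the supremum of
$I(U;Y)/I(U;X)$ over random variables $U$ with $U-X-Y$ and $I(U;X)>0$.
\hfill$\Box$
\end{theorem}

\begin{definition}
A \emph{quantum auxiliary} $Q$ is a family of density matrices
$(\rho_x)_{x\in\cX}$ of a common finite size. Put $\rho:=\E\rho_X$. For a
random variable $Z$ jointly distributed with $X$, put
$\rho_Z:=\E[\rho_X|Z]$ and
\[
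I(Q;Z):=\E D(\rho_Z\|\rho)=S(\rho)-\E S(\rho_Z),\qquad
H(Z|Q):=H(Z)-I(Q;Z).
\]
Here $S$ is the von Neumann entropy and
$D(\sigma\|\rho)=\tr\sigma(\log\sigma-\log\rho)$. Let
\[
s_q^*(X;Y):=\sup_{Q:\ I(Q;X)>0}\frac{I(Q;Y)}{I(Q;X)}.
\]
Empty suprema are taken to be zero. \hfill$\Box$
\end{definition}

Diagonal matrices give the classical auxiliaries, so $s^*\le s_q^*\le1$. The
proof of Theorem \ref{thm:agkn} conditions on the value of $U$, and this step
is not available for $Q$. We nevertheless prove the following.
\begin{itemize}
\item If the channel is totally positive of order three, then
$s_q^*(X;Y)=s^*(X;Y)$. More strongly, for every $\lambda$ the minimum of
$H(Y|Q)-\lambda H(X|Q)$ is $\cxe[t_\lambda](X)$ (Theorem \ref{thm:exact}).
\item For every pair $(X,Y)$, with a universal constant $C$,
\[
s_q^*(X;Y)\le C\big(1+\log(1+M)\big)\,s^*(X;Y),\qquad
M:=\max_{x,y}\frac{p(y|x)}{p(y)}
\]
(Theorem \ref{thm:general}).
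\end{itemize}
We do not settle whether $s_q^*=s^*$ for all pairs.

\subsection{Earlier work}
Theorem \ref{thm:agkn} has been extended to the whole hypercontractivity
ribbon \cite{Nair} and to $\Phi$-entropies \cite{Raginsky,BG18}. In these
extensions the auxiliary is classical. Beigi and Gohari \cite{BG14} studied
entropic expressions in classical variables with one quantum auxiliary, and
showed that quantum conditioning is strictly richer than classical
conditioning. The difficulty this causes for the information bottleneck is
discussed in \cite{HW}.

Contraction of relative entropy in the presence of a quantum reference was
studied by Gao and Rouz\'e \cite{GR}, who bound it by $L_2$ contraction with
a dimension-dependent loss. For symmetric kernels, Gao, Junge, LaRacuente and
Li \cite{GJLL} obtain the bound $1-1/(2k)$, where $k\ge1$ is an $L_\infty$
mixing time. Hirche, George, Nuradha and Wilde \cite{HGNW} develop a general
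theory of such coefficients. They prove tensorization, and a Doeblin bound
which here reads $s_q^*\le1-\sum_y\min_xp(y|x)$. The last two bounds need not
be small when $s^*$ is small. We know of no earlier result that identifies
$s_q^*$ on a class of channels such as ours, or that bounds $s_q^*/s^*$ in
terms of $M$ alone.

\subsection{Integral representations}
Write $\tr A_+$ for the sum of the positive eigenvalues of a Hermitian matrix
$A$. This function of $A$ is positively homogeneous and subadditive. We use
two published theorems and one elementary lemma.

\subsubsection{Frenkel's formula}
For density matrices $\sigma,\rho$ we have \cite{Frenkel}, in the form given
in \cite{HT},
\begin{equation}\label{eq:frenkel}
D(\sigma\|\rho)=\int_1^\infty\Big(\frac{\tr(\sigma-t\rho)_+}{t}
+\frac{\tr(\rho-t\sigma)_+}{t^2}\Big)\,dt .
\end{equation}
The same formula holds for probability densities, with integrals in place of
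traces.

\subsubsection{Stahl's theorem}
For Hermitian $H$ and $A$ there is a positive measure $\beta$, supported on
the convex hull of the spectrum of $A$, such that \cite{Stahl}
\begin{equation}\label{eq:stahl}
\tr e^{H+tA}=\int e^{ta}\,d\beta(a)\qquad(t\in\mathbb{R}).
\end{equation}

\subsubsection{A classical model for two matrices}
The next fact is known in several forms; see \cite{Heinavaara,Gour}.

\begin{lemma}\label{lem:pair}
Let $A$ be positive definite and $t_0A\le B\le t_1A$. There is a positive
measure $\nu$ on $[t_0,t_1]$ such that
$\tr(aA+bB)_+=\int(a+bt)_+\,d\nu(t)$ for all real $a,b$.
\end{lemma}
\begin{IEEEproof}
The function $t\mapsto\tr(B-tA)_+$ is convex. It equals $\tr B-t\tr A$ for
$t\le t_0$ and vanishes for $t\ge t_1$. Its second derivative $\nu$ therefore
has mass $\tr A$ and first moment $\tr B$, and satisfies the claim for
$b\ge0$. The identity $z_+=z+(-z)_+$ gives the case $b<0$.
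\end{IEEEproof}

For binary $X$, Theorem \ref{thm:exact} already follows from Lemma
\ref{lem:pair} and \eqref{eq:frenkel}. Its content lies in larger input
alphabets.

\subsection{Totally positive channels}
\begin{definition}
A channel is \emph{totally positive of order three}, or $\mathrm{TP}_3$, if
$\cX$ and $\cY$ can be ordered so that all $2\times2$ and $3\times3$ minors
of the matrix $[p(y|x)]$ are nonnegative. \hfill$\Box$
\end{definition}

The following channels are $\mathrm{TP}_3$; see \cite{Karlin}.
\begin{enumerate}[(a)]
\item Every channel with $|\cX|=2$ or $|\cY|=2$. Order the other alphabet by
likelihood ratio.
\item Every exponential family $p(y|x)\propto w(y)e^{\theta(x)T(y)}$ with real
$\theta$ and $T$. Binomial channels are an example.
\item Additive Gaussian noise on a finite set of real inputs, followed by
quantization into intervals.
\item The time-$t$ transition matrix of a continuous-time birth--death chain
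\cite{KM}.
\item Cascades of such channels, when the orders on the intermediate
alphabets agree.
\end{enumerate}

\section{Main Results}
We begin with an example showing that a classical data processing inequality
can fail completely for a quantum observer. We then prove the two theorems
announced above.

\subsection{Counterexample to a conditional version of the inequality}
Let $\cX=\cY=\{1,\dots,n\}$ with $n\ge3$, and let $Y$ be uniform on the
symbols other than $X$. Any two rows of this channel are at total variation
distance $1/(n-1)$. Hence $s^*\le1/(n-1)$ for every input distribution
\cite{Cohen}, and
\begin{equation}\label{eq:cond}
I(U;Y|V)\le\tfrac1{n-1}\,I(U;X|V)\qquad\text{for classical }(U,V)-X-Y .
\end{equation}

Now let $X$ be uniform and let $U$ be an independent uniform sign. Let
$v_1,\dots,v_n\in\mathbb{R}^{n-1}$ be the unit vertices of a regular simplex
centered at $0$, and let $v_0$ be a unit vector orthogonal to them. Let $Q$
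hold the pure state $\sqrt{1-\epsilon}\,v_X+U\sqrt\epsilon\,v_0$. Since
$\sum_xv_x=0$, we have $I(U;Q)=0$. Thus $I(U;X|Q)=I(U;Q|X)=h_2(\epsilon)$,
the binary entropy, and likewise $I(U;Y|Q)=I(U;Q|Y)$.

Let $G$ be the Gram matrix of $n-1$ of the vertices and let $J$ be the
all-ones matrix of the same size, both divided by $n-1$. Given $Y$, the
entropy of $Q$ is $h_2(\epsilon)+(1-\epsilon)S(G)$. Given $(U,Y)$ it is
$S((1-\epsilon)G+\epsilon J)$, which is $S(G)+O(\epsilon)$ because $G$ is
positive definite. Therefore
\[
\frac{I(U;Y|Q)}{I(U;X|Q)}=\frac{h_2(\epsilon)+O(\epsilon)}{h_2(\epsilon)}
\longrightarrow1\qquad(\epsilon\to0).
\]
So with quantum $V$, no constant below $1$ is valid in \eqref{eq:cond}. This
example concerns the conditional coefficient of \cite{HGNW}, and does not
separate $s_q^*$ from $s^*$.

\subsection{A geometric characterization of $s_q^*(X;Y)$ for totally
positive channels}

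\begin{theorem}\label{thm:exact}
Let $p(y|x)$ be $\mathrm{TP}_3$ and let $p(x)$ be arbitrary.
\begin{enumerate}
\item For every quantum auxiliary $Q$ there is a random variable $U$ with
$U-X-Y$ and
\[
I(U;X)=I(Q;X),\qquad I(U;Y)\ge I(Q;Y).
\]
\item For every $\lambda$,
$\ \min_Q\,[H(Y|Q)-\lambda H(X|Q)]=\cxe[t_\lambda](X)$. Moreover
$s_q^*(X;Y)=s^*(X;Y)$. \hfill$\Box$
\end{enumerate}
\end{theorem}

The idea is to apply Lemma \ref{lem:pair} to consecutive members of a sequence
of matrices, and to couple the resulting models monotonically. In spirit this
is related to Lehmann's comparison of classical experiments with monotone
likelihood ratio \cite{Lehmann}. Zeros are ignored when we count sign changes.

\begin{lemma}\label{lem:glue}
Let $G_1\ge G_2\ge\dots\ge G_n$ be positive definite, with $\tr G_1=1$. There
are positive functions $1=f_1\ge f_2\ge\dots\ge f_n$ on $(0,1)$ such that
\begin{equation}\label{eq:glue}
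\tr\Big(\sum_kc_kG_k\Big)_+\le\int_0^1\Big(\sum_kc_kf_k(u)\Big)_+du
\end{equation}
whenever $c_1,\dots,c_n$ has at most one sign change. Equality holds if $c$
is supported on two consecutive indices. In particular $\int f_k=\tr G_k$.
\end{lemma}

\begin{IEEEproof}
Let $\nu_k$ be the measure given by Lemma \ref{lem:pair} for
$(A,B)=(G_k,G_{k+1})$. It has mass $\tr G_k$ and compact support in $(0,1]$.
Suppose $f_k$ has been defined and has integral $\tr G_k$. Let $r_k$ be a
nondecreasing function, with values in the support of $\nu_k$, that carries
the measure $f_k(u)du$ to $\nu_k$. Put $f_{k+1}:=r_kf_k$. Then
\[
\int(af_k+bf_{k+1})_+\,du=\int(a+bt)_+\,d\nu_k(t)=\tr(aG_k+bG_{k+1})_+ .
\]
This gives the equality case and allows the construction to continue.

If $c$ has no sign change, both sides of \eqref{eq:glue} agree. Otherwise, by
$z_+=z+(-z)_+$ we may assume that $c_k\le0$ for $k\le k_0$ and $c_k\ge0$ for
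$k>k_0$, with both signs present. For $t\in(0,\infty)^{n-1}$ put
\[
w_k(t):=t_1\cdots t_{k-1},\qquad
\Phi(t):=\sum_kc_k\,\frac{w_k(t)}{w_{k_0}(t)} .
\]
The function $\Phi$ is continuous and nondecreasing in each coordinate. At
$(\tau,\dots,\tau)$ it is negative for small $\tau$ and positive for large
$\tau$.

The vector $r(u):=(r_1(u),\dots,r_{n-1}(u))$ is nondecreasing in $u$. Let
$t^-$ be the coordinatewise supremum of the $r(u)$ with $\Phi(r(u))<0$, and
let $t^+$ be the infimum of the remaining $r(u)$. If one of these two sets is
empty, use $(\tau,\dots,\tau)$ in its place, with $\tau$ small or large
respectively. Then $t^-\le t^+$ and $\Phi(t^-)\le0\le\Phi(t^+)$. Choose $t$ on
the segment between them with $\Phi(t)=0$. For every $u$,
\begin{equation}\label{eq:comparable}
r(u)\le t\quad\text{or}\quad r(u)\ge t\qquad\text{coordinatewise.}
\end{equation}

Put $b_k:=w_{k+1}(t)^{-1}\sum_{j>k}c_jw_j(t)$ for $k<n$. The sign pattern of
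$c$ and the equation $\sum_jc_jw_j(t)=0$ imply $b_k\ge0$. Summation by parts
gives
\[
\sum_kc_kG_k=\sum_{k<n}b_k(G_{k+1}-t_kG_k),\qquad
\sum_kc_kf_k=\sum_{k<n}b_k(r_k-t_k)f_k .
\]
By subadditivity and the equality case,
\[
\tr\Big(\sum_kc_kG_k\Big)_+\le\sum_{k<n}b_k\tr(G_{k+1}-t_kG_k)_+
=\int\sum_{k<n}b_k(r_k-t_k)_+f_k\,du .
\]
By \eqref{eq:comparable}, for each $u$ the numbers $r_k(u)-t_k$ have a common
sign. So the last integrand equals $(\sum_kc_kf_k)_+$.
\end{IEEEproof}

From now on $\cX=\{1,\dots,n\}$ and $\cY=\{1,\dots,\ell\}$ carry orders that
make the channel $\mathrm{TP}_3$. With the convention $\PP(Y\ge k|X=0):=0$,
put
\[
d_{jk}:=\PP(Y\ge k|X=j)-\PP(Y\ge k|X=j-1),\qquad 1\le j\le n .
\]

\begin{lemma}\label{lem:sign}
For $1\le k<\ell$ and real $a,b$, the sequence
$j\mapsto a\,d_{jk}+b\,d_{j,k+1}$ has at most one sign change.
\end{lemma}

\begin{IEEEproof}
Let $z_j=(\alpha_j,\alpha_j'):=(\PP(Y\ge k|X=j),\PP(Y\ge k+1|X=j))$, so that
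$z_0=(0,0)$. Merge the columns of the channel matrix into the groups $y<k$,
$y=k$ and $y>k$, and add the row $(1,0,0)$ on top. Both operations keep all
minors nonnegative. The new rows are
$(1-\alpha_j,\ \alpha_j-\alpha_j',\ \alpha_j')$ for $0\le j\le n$.

If two adjacent columns are merged once more, the $2\times2$ minors show that
$\alpha_j$ and $\alpha_j'$ are nondecreasing in $j$. The $3\times3$ minor on
rows $i<j<j'$ equals $\det(z_j-z_i,\ z_{j'}-z_j)$. Hence the nonzero steps
$z_j-z_{j-1}=(d_{jk},d_{j,k+1})$ lie in the closed first quadrant, and their
angles are nondecreasing. A linear functional changes sign at most once along
such a sequence.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}, part 1)]
By the usual cardinality bound, the pairs $(I(U;X),I(U;Y))$ achieved by
classical auxiliaries form a compact set. By continuity we may therefore
assume that every $\rho_x$ is positive definite.

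Apply Lemma \ref{lem:glue} to $G_k:=\sum_{x\ge k}p(x)\rho_x$, and put
$f_{n+1}:=0$. Let $(X,U)$ have joint density $f_x(u)-f_{x+1}(u)$, which is
nonnegative and has $X$-marginal $p(x)$. Generate $Y$ from $X$.

For nonzero positive semidefinite $A$ write $\hat A:=A/\tr A$, and put
\[
\chi(A,B):=(\tr A)\,D\big(\hat A\,\big\|\,\widehat{A+B}\big)
+(\tr B)\,D\big(\hat B\,\big\|\,\widehat{A+B}\big).
\]
Define $\chi$ for nonnegative functions in the same way. By
\eqref{eq:frenkel}, $\chi(A,B)$ is the integral of $\tr(aA+bB)_+$ against a
positive measure on pairs $(a,b)$. This measure depends only on $\tr A$ and
$\tr B$, and the same measure serves for functions with these integrals.

Expanding in entropies and telescoping, we get
\[
I(Q;X)=\sum_{k<n}\chi(G_k-G_{k+1},G_{k+1}),\qquad
I(U;X)=\sum_{k<n}\chi(f_k-f_{k+1},f_{k+1}).
\]
These sums agree term by term, by the equality case of Lemma \ref{lem:glue}.

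For the output, put
\[
\tilde G_k:=\sum_{y\ge k}p(y)\,\E[\rho_X|Y=y]=\sum_jd_{jk}G_j,\qquad
\tilde f_k:=\sum_jd_{jk}f_j .
\]
Then $\tilde f_k$ is the density of $U$ on the event $\{Y\ge k\}$, and
\[
I(Q;Y)=\sum_{k<\ell}\chi(\tilde G_k-\tilde G_{k+1},\tilde G_{k+1}),\qquad
I(U;Y)=\sum_{k<\ell}\chi(\tilde f_k-\tilde f_{k+1},\tilde f_{k+1}).
\]
We have $\tr\tilde G_k=\int\tilde f_k$. Lemmas \ref{lem:glue} and
\ref{lem:sign} give
$\tr(a\tilde G_k+b\tilde G_{k+1})_+\le\int(a\tilde f_k+b\tilde f_{k+1})_+$
for all $a,b$. Hence $I(Q;Y)\le I(U;Y)$, again term by term.
\end{IEEEproof}

\begin{IEEEproof}[Proof of part 2)]
The envelope $\cxe[t_\lambda](X)$ is the minimum of $H(Y|U)-\lambda H(X|U)$
over classical $U$, and by part 1) no $Q$ gives a smaller value. Part 1) and
Theorem \ref{thm:agkn} also give $I(Q;Y)\le I(U;Y)\le s^*I(Q;X)$.
\end{IEEEproof}

For a function $F$ on $\cX$ with positive semidefinite matrix values, let
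\[
\Ent(F):=\E\tr F(X)\log F(X)-\tr\,\E F(X)\log\E F(X).
\]

\begin{corollary}\label{cor:mlsi}
Let $P_t$ be the semigroup of a finite irreducible birth--death chain with
stationary distribution $p(x)$. If $\Ent(P_tf)\le e^{-\alpha t}\Ent(f)$ for
all $t\ge0$ and all scalar $f\ge0$, then the same holds for matrix-valued
$F\ge0$ of every size. That is, the complete modified logarithmic Sobolev
constant \cite{GJLL} of the chain equals its ordinary one.
\end{corollary}

\begin{IEEEproof}
Let $X,Y$ be the states of the stationary chain at times $0$ and $t$. By
reversibility $\E[F(X)|Y]=P_tF(Y)$, so the hypothesis says that
$s^*(X;Y)\le e^{-\alpha t}$. For small $\epsilon$ take
$\rho_x:=\epsilon F(x)\oplus(1-\epsilon\tr F(x))$. Then
$I(Q;X)=\epsilon\Ent(F)+O(\epsilon^2)$ and
$I(Q;Y)=\epsilon\Ent(P_tF)+O(\epsilon^2)$. Apply Theorem \ref{thm:exact} and
let $\epsilon\to0$.
\end{IEEEproof}

{\it Remarks}:
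\begin{itemize}
\item The constructed $U$ depends on the order of $\cX$ but not on the
channel. So the theorem also holds if one of several channels, all
$\mathrm{TP}_3$ for the same input order, is chosen independently of $X$ and
its name is included in $Y$.
\item By refining the quantizer in example (c), we obtain
$I(Q;Y)\le s^*(X;Y)I(Q;X)$ for the unquantized Gaussian channel with any
finitely supported input.
\item For an arbitrary channel, the binary-output case gives
$p(y)D(\rho_y\|\rho)\le I(Q;\ind\{Y=y\})\le s^*(X;Y)I(Q;X)$, where
$\rho_y:=\E[\rho_X|Y=y]$. Hence $s_q^*\le|\cY|\,s^*$. The next theorem does
not involve the alphabet sizes.
\end{itemize}

\subsection{A bound on $s_q^*(X;Y)$ for arbitrary channels}

\begin{theorem}\label{thm:general}
Let $p(y|x)\le Mp(y)$ for all $x,y$, and put $L:=1+\log(1+M)$. Then
\[
s^*(X;Y)\le s_q^*(X;Y)\le C\,L\,s^*(X;Y),
\]
where $C$ is universal. One may take $C=4\cdot10^7$. \hfill$\Box$
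\end{theorem}

We have not optimized $C$. Write $s:=s^*(X;Y)$. The claim is trivial if $s=0$,
since $X$ and $Y$ are then independent, and also if $16Ls>1$. Otherwise put
\[
m:=\Big\lfloor\frac1{16Ls}\Big\rfloor\ge\frac1{32Ls},\qquad \mu_y:=m\,p(y).
\]
Let $\Gamma$ and $\Pi$ be random vectors in $\mathbb{R}^{\cY}$, each with
independent centered coordinates. The coordinate $\Gamma_y$ is Gaussian with
variance $\mu_y$, and $\Pi_y$ is a Poisson variable of mean $30\mu_y$ minus
its mean. For a map $x\mapsto g_x\in\mathbb{R}^{\cY}$ and a random vector
$\xi$, put
\[
\|g\|_1:=\E\sum_y\mu_y|g_X(y)|,\qquad W(g,\xi):=\sup\E\ip{g_X}{\xi},
\]
where the supremum is over couplings of $p(x)$ with the law of $\xi$. This is
Fernique's functional, in the notation-free sense of \cite{Liu,vH}.

Lemmas \ref{lem:chain} and \ref{lem:plant} below are classical statements.
Together they bound $m\E g_X(Y)$ by $W(g,\Gamma)$ and $W(g,\Pi)$. Lemma
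\ref{lem:quantum} then controls these two quantities, using the fact that
quantum information about independent variables is superadditive. We often
use the Donsker--Varadhan inequality
\begin{equation}\label{eq:dv}
\E\psi(U,Z)\le I(U;Z)+\E\log\E\big[e^{\psi(U,Z')}\,\big|\,U\big],
\end{equation}
where $Z'$ is a copy of $Z$ independent of $U$.

The first lemma combines a fixed-marginal form of the area argument of Zadik
\cite{Zadik} with Talagrand's device of truncating chaining increments.
Compare Liu and Zadik \cite{LZ}.

\begin{lemma}\label{lem:chain}
Let $\E g_X=0$ and $w:=W(g,\Gamma)$. There is a map $h$ with
$\|h\|_1\le4w$ such that $|\E\ip{g_X-h_X}{\xi}|\le4(1+v)w$ for every $\xi$,
jointly distributed with $X$, that satisfies
\begin{equation}\label{eq:laplace}
\log\E e^{\ip{\theta}{\xi}}\le v\sum_y\mu_y\theta_y^2
\qquad\text{for all }\theta\in[-1,1]^{\cY}.
\end{equation}
\end{lemma}

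\begin{IEEEproof}
Let $b_x(y):=\sqrt{\mu_y}\,g_x(y)$ and $Z_\tau:=\tau b_X+N$, where $N$ is an
independent standard Gaussian vector. Let
$\mathsf{e}(\tau):=\E|b_X-\E[b_X|Z_\tau]|^2$, which is nonincreasing. Put
$\Psi(\tau):=W(b,Z_\tau)-\tau\E|b_X|^2$. Then $\Psi\ge0$ and $\Psi(0)=w$.

Let $(X',Z_\tau)$ be an optimal coupling for $W(b,Z_\tau)$, realized so that
$X-Z_\tau-X'$. For $0\le\tau'<\tau$, use the coupling $(X',Z_{\tau'})$. Since
$X'$ and $X$ have the same law, this gives
\[
\Psi(\tau')-\Psi(\tau)\ge\frac{\tau-\tau'}2\,\E|b_X-b_{X'}|^2
\ge\frac{\tau-\tau'}2\,\mathsf{e}(\tau).
\]
Hence $\int_0^\infty\mathsf{e}(\tau)\,d\tau\le2w$.

Let $B$ be a standard Brownian motion in $\mathbb{R}^{\cY}$, independent of
$(X,\xi)$. For $j\in\mathbb{Z}$ let $U_j$ be the path $(tb_X+B_t)_{t\le4^j}$.
As an observation of $X$ it is equivalent to $Z_{2^j}$. The I-MMSE formula
\cite{GSV} gives $I(U_j;X)=\int_0^{2^j}\tau\,\mathsf{e}(\tau)\,d\tau$. Put
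$\Delta_j:=\E[g_X|U_j]-\E[g_X|U_{j-1}]$, so that $g_X=\sum_j\Delta_j$ in
$L_2$. Then
\begin{align*}
\sum_j2^{-j}I(U_j;X)&\le2\int_0^\infty\mathsf{e}(\tau)\,d\tau\le4w,\\
\sum_j2^j\,\E\sum_y\mu_y\Delta_j(y)^2
&=\sum_j2^j\big(\mathsf{e}(2^{j-1})-\mathsf{e}(2^j)\big)
=\sum_j2^j\mathsf{e}(2^j)\le4w .
\end{align*}

Put $\Delta_j'(y):=\Delta_j(y)\ind\{|\Delta_j(y)|\le2^{-j}\}$ and
$h_x:=\sum_j\E[\Delta_j-\Delta_j'\,|\,X=x]$. Since
$|\Delta_j-\Delta_j'|\le2^j\Delta_j^2$ coordinatewise, we get
$\|h\|_1\le4w$. Also
$\E\ip{g_X-h_X}{\xi}=\sum_j\E\ip{\Delta_j'}{\xi}$. Apply \eqref{eq:dv} and
\eqref{eq:laplace} with $\theta=\pm2^j\Delta_j'$, and use
$I(U_j;\xi)\le I(U_j;X)$:
\[
|\E\ip{\Delta_j'}{\xi}|\le2^{-j}I(U_j;X)+v\,2^j\,\E\sum_y\mu_y\Delta_j(y)^2 .
\]
Summing over $j$ completes the proof.
\end{IEEEproof}

The next lemma handles the remainder $h$ and accounts for the factor $L$. We
hide samples of $Y$ in Poisson noise, taking the largest values of $h$ first.
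After each step we resample $X$, so that the labels of the hidden samples are
forgotten. Planting followed by posterior resampling comes from the Bayesian
proof of the spread lemma \cite{MNSZ}. The statement resembles the theorem of
Park and Pham on positive selector processes \cite{PP}.

\begin{lemma}\label{lem:plant}
For every map $h$, $\ m\,\E\,h_X(Y)_+\le2W(h,\Pi)+58\|h\|_1$.
\end{lemma}

\begin{IEEEproof}
Say that $(x,y)$ has class $j$ if $2^{-j}<h_x(y)\le2^{1-j}$, and put
$\pi_j:=m\,\PP(h_X(Y)>2^{-j})$. Fix an integer $R\ge1/\min_y\mu_y$ and put
$\delta:=1/(R|\cY|)$. Let $e_y$ denote the coordinate vectors.

\emph{The process.} Let $X_0\sim p(x)$. Independently, let $Z_0$ have
independent Poisson coordinates with means $\mu_y$. Let $\Lambda_0:=0$. There
is one stage for each nonempty class, in increasing order of $j$, and each
stage has $m/\delta$ rounds. Write
$\cH_t:=(Z_0,y_1,Z_1,\dots,y_t,Z_t)$ for the history. Round $t$, belonging to
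stage $j$, goes as follows.
\begin{enumerate}[(i)]
\item Let $B_t:=\{y:\Lambda_{t-1}(y)>28\mu_y\}$ be the set of blocked symbols.
Draw $y_t$ uniformly from $\cY$.
\item If $(X_{t-1},y_t)$ has class $j$ and $y_t\notin B_t$, set
$Z_t:=Z_{t-1}+e_{y_t}$ with probability $p(y_t|X_{t-1})/R$. In all other cases
set $Z_t:=Z_{t-1}$.
\item Let $q_t:=\PP(Z_t\ne Z_{t-1}\,|\,\cH_{t-1},y_t)$ and
$\Lambda_t:=\Lambda_{t-1}+q_te_{y_t}$.
\item Using fresh randomness, draw $X_t$ from the conditional law of $X_{t-1}$
given $Z_t$ alone.
\end{enumerate}
Thus $(X_t,Z_t)$ has the law of $(X_{t-1},Z_t)$, each $X_t$ has law $p(x)$,
and $X_t-Z_t-\cH_t$ is Markov. Since $q_t\le1/R$, we always have
$\Lambda_t\le29\mu$. Let $T$ be the last round.

\emph{Information revealed.} Let $\lambda_{t,x}(y)$ be $\delta p(y|x)/\mu_y$
times the number of rounds up to $t$ that belong to the class of $(x,y)$. Let
$\varphi_t(z|x)$ be the density of the law of $Z_t$ given $X_t=x$ with respect
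to the law of $Z_0$. Then $\varphi_0=1$ and
\[
\varphi_t(z|x)\le\varphi_{t-1}(z|x)+\sum_yz_y
\big(\lambda_{t,x}(y)-\lambda_{t-1,x}(y)\big)\varphi_{t-1}(z-e_y|x).
\]
By induction,
\[
\varphi_t(z|x)\le\prod_y(1+\lambda_{t,x}(y))^{z_y},\qquad
\E[Z_t(y)|X_t=x]\le\mu_y(1+\lambda_{t,x}(y)).
\]
We have $\lambda_{t,x}(y)\le M$, and $(1+\lambda)\log(1+\lambda)\le L\lambda$
on $[0,M]$. So at all times up to the end of stage $j$,
\[
I(\cH_t;X_t)=I(Z_t;X_t)\le\E\log\varphi_t(Z_t|X_t)
\le L\,\E\sum_y\mu_y\lambda_{t,X_t}(y)\le L\pi_j .
\]

\emph{Blocking is rare.} Let round $t$ belong to stage $j$. The expected
number of points added before it is $\E\sum_y\Lambda_{t-1}(y)$, and this is at
most $\pi_j$. Hence $\E\,p(B_t)\le\pi_j/(28m)$. Let $Y'$ be a fresh channel
output with input $X_{t-1}$. The set $B_t$ is a function of $\cH_{t-1}$, so
\eqref{eq:dv} and the definition of $s$ give
\[
\PP(Y'\in B_t)\le I(\cH_{t-1};Y')+(e-1)\E\,p(B_t)
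\le\Big(sL+\frac{e-1}{28m}\Big)\pi_j\le\frac{\pi_j}{8m}.
\]
Step (iv) does not change the expectation of $\ip{h_X}{Z}$. So each round of
stage $j$ increases this expectation by at least
\[
\delta\,\E\big[h_X(Y)\ind\{(X,Y)\text{ has class }j\}\big]
-\delta\,2^{1-j}\frac{\pi_j}{8m}.
\]
Now $\sum_j2^{1-j}\pi_j\le4m\E\,h_X(Y)_+$, and the initial expectation is
$\E\ip{h_X}{\mu}$. Put $\Xi_t:=Z_t-\mu-\Lambda_t$. Summing over all rounds
and using $0\le\Lambda_T\le29\mu$, we obtain
\begin{equation}\label{eq:gain}
\E\ip{h_{X_T}}{\Xi_T}\ge\frac m2\,\E\,h_X(Y)_+-29\|h\|_1 .
\end{equation}

\emph{Comparison with $\Pi$.} Let $\phi$ be convex and Lipschitz. Put
$\phi_\kappa(z):=\E\phi(z+P_\kappa)$, where $P_\kappa$ has independent
centered Poisson coordinates with variances $\kappa_y$. Given
$(\cH_{t-1},y_t)$, the increment $\Xi_t-\Xi_{t-1}$ is a centered
Bernoulli$(q_t)$ variable times $e_{y_t}$. A Bernoulli variable is dominated
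in convex order by the Poisson variable with the same mean. Therefore
$\E\phi_{29\mu-\Lambda_t}(\Xi_t)$ is nonincreasing in $t$. With Jensen's
inequality this gives
\[
\E\phi(\Xi_T)\le\E\phi_{29\mu-\Lambda_T}(\Xi_T)
\le\E\phi_{29\mu}(Z_0-\mu)=\E\phi(\Pi).
\]
By Strassen's theorem \cite{Strassen} there is a coupling with
$\E[\Pi|\Xi_T]=\Xi_T$. Realize it so that $X_T-\Xi_T-\Pi$. The left side of
\eqref{eq:gain} then equals $\E\ip{h_{X_T}}{\Pi}\le W(h,\Pi)$.
\end{IEEEproof}

Now fix $Q$. By continuity, assume that all $\rho_x$ are positive definite.
Put
\[
\sigma_y:=\frac{\rho+\rho_y}2,\quad A_y:=\log\sigma_y-\log\rho,\quad
g_x(y):=\tr(\rho_x-\rho)A_y,\quad \gamma:=\E\,g_X(Y).
\]

\begin{lemma}\label{lem:quantum}
We have $I(Q;Y)\le2\gamma$. If $(\xi,v)$ is $(\Gamma,1)$ or $(\Pi,30)$, then
for $0<\theta\le1$,
\[
W(g,\xi)\le\frac{I(Q;X)}{\theta}+\frac{\theta\,v\,m\gamma}2 .
\]
\end{lemma}

\begin{IEEEproof}
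Let $\kappa_y:=\tr(\sigma_y-\rho)A_y=D(\sigma_y\|\rho)+D(\rho\|\sigma_y)$,
so that $\gamma=2\sum_yp(y)\kappa_y$. Let $\nu$ be the measure of Lemma
\ref{lem:pair} for $(\rho,\rho_y)$. By \eqref{eq:frenkel},
\[
D(\rho_y\|\rho)=\int(t\log t-t+1)\,d\nu,\qquad
2\kappa_y=\int(t-1)\log\frac{1+t}2\,d\nu .
\]
The first claim follows from
\[
t\log t-t+1=\int_0^1\frac{(1-u)(t-1)^2}{1-u+ut}\,du
\le2\int_0^{1/2}\frac{(t-1)^2}{1-u+ut}\,du=2(t-1)\log\frac{1+t}2,
\]
which holds because the first integrand is nonincreasing in $u$.

Let $\beta_y$ be the probability measure in \eqref{eq:stahl} for $H=\log\rho$
and $A=A_y$. Operator monotonicity of the logarithm gives $A_y\ge-\log2$, so
$\beta_y$ lives on $[-\log2,\infty)$. Differentiating \eqref{eq:stahl} at $0$
and at $1$ gives $\kappa_y=\int a(e^a-1)\,d\beta_y(a)$.

Fix any coupling of $X$ and $\xi$, and let $\psi_y(a):=\log\E e^{a\xi_y}$. By
infinite divisibility we may write $\xi_y=\sum_{i\le k}\xi_{y,i}$, where all
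the summands are independent and $\xi_{y,i}$ has log-moment generating
function $\psi_y/k$. For independent $Z_1,Z_2$, joint convexity of $D$ gives
\[
I(Q;Z_1Z_2)-I(Q;Z_1)=\E D(\rho_{Z_1Z_2}\|\rho_{Z_1})\ge I(Q;Z_2).
\]
Hence $\sum_{y,i}I(Q;\xi_{y,i})\le I(Q;X)$. The Gibbs variational inequality
$\tr\omega B\le D(\omega\|\rho)+\tr e^{\log\rho+B}-1$, with
$\omega=\E[\rho_X|\xi_{y,i}]$ and $B=\theta\xi_{y,i}A_y$, gives
\[
\theta\,\E[\xi_{y,i}\,g_X(y)]\le I(Q;\xi_{y,i})
+\int\big(e^{\psi_y(\theta a)/k}-1\big)\,d\beta_y(a).
\]
Sum over $y$ and $i$, and let $k\to\infty$:
\[
\theta\,\E\ip{g_X}{\xi}\le I(Q;X)+\sum_y\int\psi_y(\theta a)\,d\beta_y(a).
\]
For $a\ge-\log2$, both $\theta^2a^2/2$ and $e^{\theta a}-1-\theta a$ are at
most $\theta^2a(e^a-1)$. So the last sum is at most
$\theta^2v\sum_y\mu_y\kappa_y=\theta^2v\,m\gamma/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:general}]
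Let $\zeta_y:=m(p(y|X)-p(y))$. Since $ms\le1$, for every function $\theta$ on
$\cY$ we have
\[
\log\E e^{m\E[\theta(Y)|X]}
=\sup_r\big[m\E_r\theta(Y)-D(r(x)\|p(x))\big]
\le m\sup_r\big[\E_r\theta(Y)-D(r(y)\|p(y))\big]\le m\log\E e^{\theta(Y)}.
\]
As $e^\theta\le1+\theta+\theta^2$ on $[-1,1]$, the vector $\zeta$ satisfies
\eqref{eq:laplace} with $v=1$. The vector $\Pi$ satisfies it with $v=30$.

Take $w$ and $h$ from Lemma \ref{lem:chain}. Then
$W(h,\Pi)\le W(g,\Pi)+124w$. Together with Lemma \ref{lem:plant} this gives
\begin{align*}
m\gamma=\E\ip{g_X}{\zeta}&\le8w+m\,\E\,h_X(Y)_++\|h\|_1\\
&\le8w+2W(h,\Pi)+59\|h\|_1\ \le\ 492\,w+2W(g,\Pi).
\end{align*}
By Lemma \ref{lem:quantum}, the right side is at most
$494\,I(Q;X)/\theta+276\,\theta m\gamma$ for $0<\theta\le1$. Taking
$\theta=1/552$ yields $m\gamma\le5.5\cdot10^5\,I(Q;X)$. Finally,
\[
I(Q;Y)\le2\gamma\le64Ls\cdot m\gamma\le4\cdot10^7\,L\,s\,I(Q;X).
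\]
\end{IEEEproof}

{\it Remark}: Let $X\in\{\pm1\}^n$ have arbitrarily dependent coordinates,
with $\E e^{\ip{\theta}{X}}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$. Let
$Y=(i,X_i)$ for an independent uniform index $i$. Then $M=2$, and
$D(r(y)\|p(y))\le|\E_rX|^2/n$ gives $s^*\le2\sigma^2/n$. So Theorem
\ref{thm:general} gives $\sum_iI(Q;X_i)\le C'\sigma^2I(Q;X)$ with a universal
$C'$. The Doeblin bound for this channel is the trivial one.

\subsection{Tensorization}
The chain rule argument of \cite{AGKN} applies to quantum auxiliaries; see
also \cite{HGNW}. Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent. By data
processing, $I(Q;Y_2|Y_1)=I(QY_1;Y_2)\le I(QX_1;Y_2)$. Also
$I(Q;X_2|X_1)=I(QX_1;X_2)$. Hence
\[
I(Q;Y_1Y_2)-\lambda I(Q;X_1X_2)\le\big[I(Q;Y_1)-\lambda I(Q;X_1)\big]
+\big[I(QX_1;Y_2)-\lambda I(QX_1;X_2)\big].
\]
Here $Q$ is a quantum auxiliary for the first pair, and $QX_1$ is one for the
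second. Product auxiliaries show that $\sup_Q[I(Q;Y)-\lambda I(Q;X)]$ is
therefore additive, just as its classical counterpart is.

It follows that part 2) of Theorem \ref{thm:exact} holds for any finite
product of independent pairs with $\mathrm{TP}_3$ channels. Likewise,
Corollary \ref{cor:mlsi} holds for products of birth--death chains. In Theorem
\ref{thm:general}, for a product of independent pairs, $M$ may be replaced by
the largest of the single-letter values.

\section{Conclusion}
For channels that are totally positive of order three, and for their products,
the lower convex envelope of $t_\lambda(X)$ governs quantum auxiliaries exactly
as it governs classical ones. For all other channels, $s^*(X;Y)$ determines the
quantum constant up to a factor logarithmic in the largest likelihood ratio.
We know of no pair with $s_q^*(X;Y)>s^*(X;Y)$. It remains open whether one
exists, and whether the factor $L$ can be removed from Theorem
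\ref{thm:general}.

\end{document}
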